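# An infinite jump in phase space at the Aubry–André transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies of the Harper model show a jump of the inverse participation ratio in phase space at the localization transition. We prove that this quantity, scaled with the square root of the system size, has a thermodynamic limit at every noncritical potential strength, and we give a formula for the limit. As the transition is approached, it vanishes at least as a power on the metallic side and diverges at least as a power on the insulating side. The jump therefore leads from zero to infinity.

## Introduction

A particle on a lattice with an incommensurate cosine potential passes from extended to localized states at a finite potential strength [1,2]. Ingold, Wobst, Aulbach and Hänggi [3] examined this transition through the inverse participation ratio of the Husimi function. On a ring of 10946 sites they found that it falls as the potential is switched on, jumps upwards at the transition, and then falls again. Later work extended the numerical and perturbative analysis [4,5], but did not establish what becomes of the jump in an infinite system.

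The rigorous theory provides localization [6] and exponential decay of eigenfunction correlators [7] at fixed supercritical coupling. At the critical point, it excludes eigenvalues [8] and has recently produced results on the dimension of the spectrum and on transport for almost every frequency [9,10]. The scaling of wave functions near the transition has been studied numerically and by renormalization arguments [11,12]. To our knowledge, no power-law bounds on their participation ratios have been proved in this regime.

We first determine the thermodynamic limit of the quantity studied in [3]. We then show that, below the localization length, no solution of the Harper equation distributes its weight evenly. This yields power laws on both sides of the transition.

## Quasiperiodic potential

With $g=\lambda/2>0$, the Harper equation reads

$$u(n+1)+u(n-1)+2g\cos[2\pi(\theta+n\beta)]\,u(n)=Eu(n).\tag{1}$$

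We take $\beta$ to be badly approximable: $\|l\beta\|\ge\kappa/l$ for some $\kappa>0$ and all integers $l\ge1$, where $\|\cdot\|$ is the distance to the nearest integer. The golden mean used in [3] is an example. We write $\xi=1/|\ln g|$, so that $\xi\sim2/|\lambda-2|$ near the transition.

On a ring of $L$ sites, we set $\theta=0$ and replace $\beta$ by a continued fraction convergent $\beta_L=p/L$. Its partial quotients are bounded independently of $L$. After decreasing $\kappa$, we thus have

$$\|l\beta_L\|\ge\kappa/|l|\qquad(l\not\equiv0\bmod L),\tag{2}$$

where $|l|$ is the distance from $0$ on the ring. As in [3], we average over the symmetric eigenstates $\psi_j(n)=\psi_j(-n)$. There are $\nu=\lfloor L/2\rfloor+1$ of them, which we choose real and normalized. An overbar denotes this average.

The duality transformation [2]

$$\chi_j(k)=L^{-1/2}\sum_n\psi_j(n)e^{-2\pi ipkn/L}\tag{3}$$

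maps these states onto the symmetric eigenstates at coupling $1/g$.

## Real and momentum space

For $g>1$ and almost every $\theta$, the operator $H_\theta$ defined by (1) has a complete set of real normalized eigenfunctions $u\in\ell^2(\mathbb Z)$ [6]. Their average per state is

$$\langle f\rangle_g=\int_0^1d\theta\sum_u u(0)^2f(u).$$

The momentum amplitude is $\hat u(k)=\sum_nu(n)e^{2\pi ink}$, with $k\in[0,1]$. The following bound controls both representations.

**Theorem 1.** There are $\gamma>0$ and $C$, depending only on $\beta$, such that every normalized eigenfunction, for every $\theta$ and $g>1$, satisfies $\int_0^1|\hat u|\,dk\le C\xi^{-\gamma}$. Consequently,

$$\sum_nu(n)^4\le C^2\xi^{-2\gamma},\qquad \int_0^1|\hat u|^4dk\ge C^{-2}\xi^{2\gamma}.\tag{4}$$

The first inequality in (4) follows from $|u(n)|\le\int|\hat u|$. The second follows from Hölder's inequality, $1\le(\int|\hat u|)^2\int|\hat u|^4$. The bound on $\int|\hat u|$ is proved after we have connected these quantities to phase space.

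## Phase space approach

Extend $\psi$ periodically. For the Gaussian width $\sqrt{L/4\pi}$ chosen in [3], the Husimi function and its inverse participation ratio are

$$\varrho(x,k)=\sqrt{\frac2L}\,\Big|\sum_{n\in\mathbb Z}\psi(n)e^{-\pi(n-x)^2/L-2\pi ikn}\Big|^2,\qquad P=\int_0^Ldx\int_0^1dk\,\varrho^2.$$

Our main result is the following.

**Theorem 2.** For every $\lambda>0$ with $\lambda\neq2$, the limit $F(\lambda)=\lim_{L\to\infty}L^{1/2}\overline P$ exists and is finite. It equals

$$F(\lambda)=\begin{cases}\frac12\big\langle\sum_nu(n)^4\big\rangle_{2/\lambda},&\lambda<2,\\[4pt]\frac12\big\langle\int_0^1|\hat u|^4dk\big\rangle_{\lambda/2},&\lambda>2.\end{cases}\tag{5}$$

We have $F<1/2$ for $\lambda<2$ and $F>1/2$ for $\lambda>2$. With constants $\gamma>0$ and $C$ depending only on $\beta$,

$$F(\lambda)\le C(2-\lambda)^{2\gamma}\quad(1\le\lambda<2),\qquad F(\lambda)\ge C^{-1}(\lambda-2)^{-2\gamma}\quad(2<\lambda\le4).\tag{6}$$

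The bounds (6) follow at once from (4) and (5). To derive (5), we express $P$ through the wave function, as is done in [4,13]. A Gaussian integration gives the Fourier coefficients of $\varrho$, and Parseval's identity then yields

$$P=\frac1L\sum_{m,l\in\mathbb Z}e^{-\pi(m^2+l^2)/L}\Big|\sum_{n\bmod L}\psi(n)\psi(n+m)e^{2\pi iln/L}\Big|^2.\tag{7}$$

Poisson summation in $l$ turns this into

$$L^{1/2}P=\sum_{m,m'\in\mathbb Z}e^{-\pi(m^2+m'^2)/L}\,\Phi_\psi(m,m'),\tag{8}$$

$$\Phi_\psi(m,m')=\sum_{n\bmod L}\psi(n)\psi(n+m)\psi(n+m')\psi(n+m+m').$$

The discrete Fourier transform interchanges $m$ and $l$ in (7) and leaves $P$ unchanged. By (3), eq. (8) therefore also holds with $\Phi_\psi(m,m')$ replaced by $\Phi_\chi(p'm,p'm')$, where $pp'\equiv1\bmod L$. In either phase, we thus need only study localized states.

## Localization on the ring

Fix $g>1$. In this section and the next two, constants may depend on $g$. We define

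$$Q(x,y)=\sum_j|\psi_j(x)\psi_j(y)|\le1,\qquad Q_m=\frac1L\sum_xQ(x,x+m).$$

We claim that, for large $L$,

$$Q_m\le C\big(e^{-c|m|}+L^{-1}\ln L\big),\tag{9}$$

$$Q(x,y)\le L^{-2}\quad\text{if }\ |x-y|,\,|x+y|,\,|2x|,\,|2y|>C\ln L.\tag{10}$$

The proof adapts the interpolation method of [6] and the summation over eigenstates of [7] to the ring. It uses three known facts:

- The Lyapunov exponent of (1) equals $\eta=\ln g$ on the spectrum [14].
- For a continuous cocycle over an irrational rotation, the Lyapunov exponent bounds the growth rate uniformly in the phase [15].
- The union over $\theta$ of the spectra depends continuously on the frequency in the Hausdorff metric [16].

Put $\epsilon=\eta/100$. By compactness and submultiplicativity of transfer matrices, these facts imply that $|\det(E_j-H)|\le Ce^{(\eta+\epsilon)k}$ on any $k$ consecutive sites, once $L$ is large.

Let $r=O(\ln L)$ be a large even integer, and let $I_x,I_y$ consist of the sites within $r/2$ of $x$ and $y$. Suppose that

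$$\begin{aligned}\|\beta_L(z+z')\|&\ge e^{-\epsilon r}&&(z,z'\in I_x\cup I_y),\\ \|\beta_L(z-z')\|&\ge e^{-\epsilon r}&&(z\in I_x,\ z'\in I_y).\end{aligned}\tag{11}$$

The determinant $\Delta(z)$ of $E_j-H$ on $[z-r,z+r]$ is a polynomial in $X_z=2\cos2\pi\beta_Lz$. Its degree is $2r+1$ and its leading coefficient has modulus $g^{2r+1}$. Lagrange interpolation at the $2r+2$ sites of $I_x\cup I_y$ gives

$$g^{2r+1}\le\sum_z\frac{|\Delta(z)|}{\prod_{z'\ne z}|X_z-X_{z'}|}.$$

Each denominator is a product of factors $|2\sin\pi\beta_L(z\pm z')|$, which form four runs of consecutive multiples of $\beta_L$. By (2), the points of a run are $\kappa/r$ apart. The smallest factor of a run is at least $e^{-\epsilon r}$, by (2) and (11).

The other factors have product at least $e^{-o(r)}$. To see this, truncate $\ln|2\sin\pi\phi|$ from below at $\ln\delta$. The truncated function is continuous with positive mean, so its averages over a suitable fixed number of steps are nonnegative for all $\beta_L$ near $\beta$. By the separation of the points, the truncation changes the sum by $O(r\delta)$, and $\delta$ is arbitrary.

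Each denominator therefore exceeds $e^{-8\epsilon r}$, and $|\Delta(z)|\ge g^{2r+1}e^{-9\epsilon r}$ for some $z$. Suppose that $z\in I_x$. Cramer's rule on $[z-r,z+r]$ involves numerator determinants of length at most $3r/2$, and gives

$$|\psi_j(x)|\le Ce^{-\eta r/3}\sum_{|n-x|\le2r}|\psi_j(n)|.$$

If $z\in I_y$, the same holds at $y$. Multiplying by the amplitude at the other site and summing over $j$, we obtain $Q(x,y)\le Ce^{-\eta r/4}$.

Now let $r_0$ be the smallest even integer above $\epsilon^{-1}\ln L$. For $r=r_0$, condition (11) only requires that the indicated $z\pm z'$ be nonzero modulo $L$. This proves (10). For (9), take the largest even $r\le\min(|m|/2,r_0)$. The second condition in (11) then follows from (2) or from the choice of $r_0$. The first fails for a fraction at most $Cr(e^{-\epsilon r}+1/L)$ of the sites $x$, which proves (9).

We next identify the limiting eigenfunctions. Choose $(j,x)$ with probability $\psi_j(x)^2/\nu$, and set

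$$\theta=\beta_Lx,\qquad E=E_j,\qquad U(n)=\sqrt2\,\psi_j(x+n).$$

The expected weight of $\psi_j$ farther than $R$ from both $x$ and $-x$ is $\nu^{-1}\sum_{x,y,j}\psi_j(x)^2\psi_j(y)^2$, summed over such $y$. Pairs with $|2x|$ or $|2y|$ at most $C\ln L$ contribute $O(L^{-1}\ln L)$. For the other pairs, bound the sum over $j$ by $Q(x,y)=Q(x,-y)$. Use (9) if $|x\pm y|\le C\ln L$ for one of the signs, and (10) otherwise. The total is at most $Ce^{-cR}+o(1)$.

The neighbourhoods of $x$ and $-x$ carry equal weight and are disjoint with probability tending to one. Hence, in any subsequential limit of the law of $(\theta,E,U)$, the sequence $U$ is a normalized eigenfunction of $H_\theta$ with eigenvalue $E$.

For continuous $f$, the expectation of $f(\theta)E^k$ is

$$\frac1{2\nu}\sum_xf(\beta_Lx)\big(\langle x|H^k|x\rangle+\langle x|H^k|-x\rangle\big)\longrightarrow\int_0^1f(\theta)\langle0|H_\theta^k|0\rangle\,d\theta.$$

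Since the eigenvalues of $H_\theta$ are simple, the limiting law is that of $\langle\cdot\rangle_g$, up to the sign of $U$. Each of the two neighbourhoods contributes $\Phi_U/4$ to $\Phi_\psi$, and the remainder is bounded by the distant weight. For fixed $m,m'$ we conclude that

$$\overline{\Phi_\psi(m,m')}\longrightarrow\tfrac12\langle\Phi_u(m,m')\rangle_g,\tag{12}$$

where the sum defining $\Phi_u$ runs over $\mathbb Z$. The same holds with $|\psi|$ and $|u|$.

Finally, the periodized Gaussian is bounded uniformly in $L$. The Cauchy–Schwarz inequality thus gives, for any $b$ coprime to $L$,

$$\sum_{m'\in\mathbb Z}e^{-\pi m'^2/L}\,\overline{\Phi_{|\psi|}(bm,bm')}\le CQ_{bm}.\tag{13}$$

## Strong potential

Let $\lambda>2$. By (9), (13) and the symmetry between $m$ and $m'$, the terms of the averaged eq. (8) with $\max(|m|,|m'|)>R$ contribute at most $Ce^{-cR}+O(L^{-1/2}\ln L)$. We may therefore insert (12) term by term, and the limiting series converges absolutely. Because

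$$\sum_{m,m'}\Phi_u(m,m')=\sum_m\Big(\sum_nu(n)u(n+m)\Big)^2=\int_0^1|\hat u|^4dk,$$

we obtain the second line of (5).

The term $m=0$ in the middle expression equals one. The term $m=1$ has a positive average, because shifting the origin gives

$$\Big\langle E\sum_nu(n)u(n+1)\Big\rangle_g=\int_0^1\langle0|H_\theta|1\rangle\,d\theta=1.$$

Hence $F>1/2$.

## Weak potential

For $\lambda<2$, we use the dual form of (8), in which the states $\chi_j$ have coupling $2/\lambda>1$. For $0<|m|\le L^{3/4}$, eq. (2) implies $|p'm|\ge\kappa L/|m|\ge\kappa L^{1/4}$. Larger $|m|$ are suppressed by the Gaussian. By (9) and (13), all terms with $(m,m')\ne(0,0)$ together contribute $O(L^{-1/2}\ln L)$.

This is a quantitative form of the observation in [3] that a weak quasiperiodic potential couples distant momenta. It holds throughout the metallic phase.

Only $\overline{\Phi_\chi(0,0)}$ survives, and (12) gives the first line of (5). No solution of (1) is supported on a single site, so $F<1/2$.

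## Vicinity of the transition

It remains to prove Theorem 1. We use a property shared by all solutions of (1).

**Proposition.** There are an integer $K\ge2$ and $\varepsilon>0$, depending only on $\beta$, with the following property. Let $q\ge1$ be an integer with $Kq\ln(1/g)\le1$, and let $u\ne0$ be a real solution of (1), for any real $E$ and $\theta$. Then the weights $m_i=\sum u(n)^2$ of $K$ consecutive blocks of $q$ sites satisfy $\max m_i>(1+\varepsilon)\min m_i$.

At fixed $g$, let $\omega(N)\le1$ be the supremum of $\sum|u|\big/\big(N\sum u^2\big)^{1/2}$ over all real solutions, with sums over $N$ consecutive sites. The Proposition and the strict Cauchy–Schwarz inequality give

$$\sum_i\sqrt{m_i}\le K^{-\gamma}\Big(K\sum_im_i\Big)^{1/2}$$

for some $\gamma>0$ depending only on $K$ and $\varepsilon$. Thus $\omega(Kq)\le K^{-\gamma}\omega(q)$. It follows that $\omega(N)\le N^{-\gamma}$ whenever $N$ is a power of $K$ with $N\ln(1/g)\le1$.

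Now let $u$ be a normalized eigenfunction at coupling $g>1$. For almost every $k$, Fourier transformation shows that $v(n)=e^{2\pi in\theta}\hat u(k+n\beta)$ solves (1) with coupling $1/g$, phase $k$ and energy $E/g$. For $\xi\ge1$, let $N$ be the largest power of $K$ not exceeding $\xi$. Treating real and imaginary parts separately, we find

$$\sum_{n=1}^N|\hat u(k+n\beta)|\le\sqrt2\,N^{1/2-\gamma}\Big(\sum_{n=1}^N|\hat u(k+n\beta)|^2\Big)^{1/2}.$$

Integration over $k$ gives $\int|\hat u|\le\sqrt2N^{-\gamma}\le\sqrt2K^\gamma\xi^{-\gamma}$. For $\xi<1$, the bound follows from $\int|\hat u|\le1$. This proves Theorem 1, given the Proposition.

## Absence of uniform solutions

We prove the Proposition by contradiction. A solution of uniform weight will force slow growth at complex phases, which is incompatible with Herman's bound [17]. The rescaling to a pair of transfer matrices follows the renormalization of Avila and Krikorian [18]. The normalization used below requires no prior bound on these matrices.

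**Rescaling.** Suppose that there are counterexamples with $K\to\infty$ and $\varepsilon=1/K$. Limits refer to this sequence, and we pass to subsequences freely.

Choose a continued fraction denominator $M$ of $\beta$ with $q\sqrt K\le M\le q\sqrt K/\kappa$. Then $M\ln(1/g)\le1$ for large $K$, and the $Kq$ sites form a stretch much longer than $M$. Normalize $u$ so that every interval $b$ of $O(M)$ sites in this stretch has weight $|b|/M+o(1)$.

Label $M$ and the preceding denominator as $a_\pm$, so that the numbers $\alpha_\pm=M(a_\pm\beta-\text{nearest integer})$ satisfy $\alpha_+>0>\alpha_-$. Then

$$\kappa M\le a_\pm\le M,\qquad\kappa\le|\alpha_\pm|\le1.$$

The limits of $\alpha_\pm$ are incommensurate. Indeed, a relation $m_+\alpha_++m_-\alpha_-\to0$ with positive integers $m_\pm$ would give $l\|l\beta\|\to0$ for $l=m_+a_++m_-a_-$. We also use that any $M$ consecutive points of an orbit $\theta+n\beta$ come within $2/M$ of every point of the circle.

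**A normalized basis.** Let $W_{nn'}(\theta)$ solve (1) in $n'$, with $W_{nn}=0$ and $W_{n,n+1}=1$. It is the wedge product of two solutions with unit Wronskian, and a trigonometric polynomial of degree less than $|n-n'|$.

Put $B=[0,5M]$. Let $\sum_{n<n'\in B}W_{nn'}^2$ attain its maximum $\mathcal N^2$ at $\theta_0$, and set $w_{nn'}(t)=W_{nn'}(\theta_0+t/M)/\mathcal N$. Bernstein's inequality gives

$$\sum_{n<n'\in B}|w_{nn'}(t)|^2\le e^{20\pi|\operatorname{Im}t|}.\tag{14}$$

On $B$ we can write $w(0)=e_1e_2^T-e_2e_1^T$ with real orthonormal vectors $e_1,e_2$. Define

$$f_1(n)=\sum_{n'\in B}w_{nn'}e_2(n'),\qquad f_2(n)=-\sum_{n'\in B}w_{nn'}e_1(n'),$$

$$D=e_1\cdot f_1,\qquad z_n(t)=\begin{pmatrix}f_1(n)\\f_2(n)/D\end{pmatrix}.$$

Expanding the wedge product shows that $\det(z_n,z_{n'})=w_{nn'}$. It also shows that every solution $v$ with phase $\theta_0+t/M$ has the form

$$v(n)=\zeta\cdot z_n(t),\qquad\zeta=(e_1\cdot v/D,\ e_2\cdot v)^T.\tag{15}$$

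For an interval $b\subset B$, set $\sigma_b=\sum_{n\in b}z_nz_n^T$. By the Cauchy–Binet formula, $\det\sigma_b=\sum_{n<n'\in b}w_{nn'}^2$.

By (14) and Montel's theorem, $D$ converges to an entire function with $D(0)=1$. The finitely many $\sigma_b$ used below converge to meromorphic functions, locally uniformly away from the zeros of $D$. We keep the same symbols for limits. "Generic" will mean outside a discrete subset of $\mathbb C$.

Relabel the sites of $u$ so that the origin is within $M$ of the middle of its stretch and its phase is $\theta_0+t_*/M$, with $|t_*|\le2$. Its translate by $m_+a_++m_-a_-$ then has parameter $t=t_*+m_+\alpha_++m_-\alpha_-$. In the limit these points are distinct and form a dense set $\mathcal T\subset\mathbb R$. At generic $t\in\mathcal T$, the coordinates (15) of the translate converge to a vector $\zeta(t)$. Uniformity of the weight becomes

$$\zeta(t)^T\sigma_b(t)\zeta(t)=\lim|b|/M.\tag{16}$$

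**Limits of the transfer matrices.** Let $b_k=[kM,(k+2)M]$ for $k=0,\dots,3$. Since $M$ is one of $a_\pm$, the functions $\det\sigma_{b_k}$ are translates of one another. We claim that they do not vanish identically in the limit.

Otherwise, at generic $t\in\mathcal T$, each $\sigma_{b_k}$ is positive semidefinite of rank at most one. By (16), $\sigma_{b_k\cap b_{k+1}}\ne0$, and this matrix is dominated by both $\sigma_{b_k}$ and $\sigma_{b_{k+1}}$. All four matrices then have the same range. This forces $\det\sigma_B\equiv0$, contrary to $\det\sigma_B(0)=1$.

Choose $j\in[2M,3M)$ with $\|\theta_0+j\beta\|\le2/M$. Define $t_0$ by $t_0/M\equiv-2(\theta_0+j\beta)\bmod1$ and $|t_0|\le4$. Translation and reflection map solutions to solutions, so for all $n$,

$$z_{n+a_\pm}(t)=A_\pm(t)z_n(t+\alpha_\pm),\qquad z_{2j-n}(t)=R(t)z_n(t_0-t).\tag{17}$$

Here $\det A_\pm=1$ and $\det R=-1$. Moreover,

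$$A_\pm(t)=\sum_{n\in b_1}z_{n+a_\pm}(t)\,z_n(t+\alpha_\pm)^T\,\sigma_{b_1}(t+\alpha_\pm)^{-1},$$

and there is an analogous formula for $R$. All sites involved lie in $B$. Hence $A_\pm$ and $R$ converge, locally uniformly off a discrete set, to meromorphic matrices that are real on the real axis. From (17) we obtain

$$R(t)=A_\pm(t)\,R(t+\alpha_\pm)\,A_\pm(t_0-\alpha_\pm-t),\tag{18}$$

and $\zeta(t+\alpha_\pm)=A_\pm(t)^T\zeta(t)$ at generic $t\in\mathcal T$.

**An invariant quadratic form.** In the limit, define operations on symmetric meromorphic matrices by

$$(S_\pm s)(t)=A_\pm(t)s(t+\alpha_\pm)A_\pm(t)^T,\qquad(\mathcal Rs)(t)=R(t)s(t_0-t)R(t)^T.$$

Let $\mathcal S$ be the orbit of $\sigma=\frac12\sigma_{[j-M,j+M]}$ under the group generated by $S_\pm$. We have $\mathcal R\sigma=\sigma$, and (18) gives $\mathcal RS_\pm=S_\pm^{-1}\mathcal R$. Thus all three operations permute $\mathcal S$. Each element $s'\in\mathcal S$ is positive semidefinite on the real axis and satisfies $\zeta^Ts'\zeta=1$ at generic points of $\mathcal T$.

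Let $\mathcal V$ be the span of $\mathcal S$ over the field of meromorphic functions that are real on the real axis. Because $\mathcal T$ is dense, there is a well-defined linear functional $\varphi$ on $\mathcal V$ that equals one on $\mathcal S$. At generic points of $\mathcal T$ it is given by $\varphi(s')=\zeta^Ts'\zeta$.

We now construct a nonzero $s\in\mathcal V$ that is fixed by $S_\pm$ and $\mathcal R$ and has $\det s\ge0$ on the real axis. If $\dim\mathcal V=1$, the normalization by $\varphi$ implies $\mathcal S=\{\sigma\}$, and we take $s=\sigma$.

If $\dim\mathcal V\ge2$, use the bilinear form $(\cdot,\cdot)$ obtained by polarizing the determinant. On real symmetric matrices it has signature $(+,-,-)$. At generic real $t$, the space $\mathcal V(t)$ contains two nonproportional positive semidefinite matrices, whose sum has positive determinant. The form is therefore nondegenerate on $\mathcal V(t)$ and negative definite on its orthogonal complement.

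There is consequently a unique $s\in\mathcal V$ with $(s,s')=1$ for all $s'\in\mathcal S$. The three operations preserve the form, up to their change of argument, so they fix $s$ by uniqueness. At generic $t\in\mathcal T$, the matrix $s(t)$ is the orthogonal projection onto $\mathcal V(t)$ of the null vector $2\zeta_\perp\zeta_\perp^T$, where $\zeta_\perp=(\zeta_2,-\zeta_1)^T$. Hence $\det s\ge0$.

In both cases, $\det s$ has the incommensurate periods $\alpha_\pm$. It is therefore a constant $J^2\ge0$.

**Growth at complex phases.** The matrix

$$Y=s+iJ\begin{pmatrix}0&1\\-1&0\end{pmatrix}$$

has rank one. Write $f^*(t)$ for the complex conjugate of $f(\bar t)$. The invariance of $s$ and the determinants of $A_\pm$ and $R$ give $S_\pm Y=Y$ and $\mathcal RY^*=Y$. For a nonzero column $y$ of $Y$, there are thus nonzero meromorphic functions $d_\pm$ and $r$ with

$$A_\pm(t)y(t+\alpha_\pm)=d_\pm(t)y(t),\qquad R(t)y^*(t_0-t)=r(t)y(t).$$

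Applying (18) to $y^*(t_0-t)$ yields

$$r(t)=d_\pm(t)\,r(t+\alpha_\pm)\,d_\pm^*(t_0-\alpha_\pm-t).$$

Complete $y$ to a meromorphic basis of determinant one. In this basis, $A_\pm$ is triangular with diagonal entries $d_\pm$ and $1/d_\pm$.

Choose $T\in[1,2]$ such that the line $\operatorname{Im}t=T$ avoids all zeros, poles and exceptional points met so far. This excludes only countably many values. With $\ell_\pm(x)=\ln|d_\pm(x+iT)|$ and $h(x)=\ln|r(x+iT)|$, we have

$$\ell_\pm(x)+\ell_\pm(t_0-\alpha_\pm-x)=h(x)-h(x+\alpha_\pm).\tag{19}$$

Let $I$ be the interval of length $\alpha_+-\alpha_-$ centred at $t_0/2$. Split it into a left part $I_+$ of length $-\alpha_-$ and a right part $I_-$ of length $\alpha_+$. The map $x\mapsto x+\alpha_\pm$ on $I_\pm$ is an irrational rotation of $I$. The reflection $x\mapsto t_0-\alpha_\pm-x$ preserves $I_\pm$. Integrating (19) over $I_\pm$ and adding, we find

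$$\int_{I_+}\ell_+\,dx+\int_{I_-}\ell_-\,dx=0.$$

By unique ergodicity, sums of $\ell_\pm$ over $k$ steps of the rotation are $o(k)$, uniformly in the starting point. This holds whichever step is taken at the common endpoint of $I_\pm$. The triangular form then shows that the corresponding products of $k$ matrices $A_\pm(x+iT)$ have norm $e^{o(k)}$.

Fix $k$ for which these norms are at most $\frac12e^{\kappa k}$. For a sufficiently late counterexample, with its own $\alpha_\pm$ and $I$, all $k$-step products have norm at most $e^{\kappa k}$, since their orbits accumulate on the paths just considered.

For this counterexample, iterate (17) with $n=0,1$. Each step advances by at least $\kappa M$ and at most $M$ sites. All solutions with phase $\theta_0+(x+iT)/M$, $x\in I$, therefore grow with exponent at most $1/M$ per site. These phases have positive measure, so the Lyapunov exponent at $\operatorname{Im}\theta=T/M$ is at most $1/M$.

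On the other hand, $W_{0,n+1}$ is an entry of the $n$-step transfer matrix, and its extreme Fourier coefficients have modulus $g^n$. Jensen's formula gives Herman's lower bound [17] for the same exponent,

$$\ln g+\frac{2\pi T}{M}\ge\frac{2\pi-1}{M}.$$

This contradiction proves the Proposition and completes the proofs of both theorems.

## Conclusions

The scaled inverse participation ratio in phase space distinguishes the two phases of the Harper model exactly. It lies below $1/2$ throughout the metal and above $1/2$ throughout the insulator. Its one-sided limits at $\lambda=2$ are zero and infinity, so the bounded height of the jump seen in [3] is a finite-size effect.

Both limits have the same origin. Near the transition, the momentum amplitude of every localized state is concentrated, in the sense that $\int|\hat u|\le C\xi^{-\gamma}$. This raises the fourth moment in momentum space. By the uncertainty relation $|u(n)|\le\int|\hat u|$, it also lowers the fourth moment in real space, which duality transfers to the metallic side.

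The exponent $\gamma$ comes from a compactness argument and is not explicit. The exact critical exponents, and the monotonicity of $F$ within each phase suggested by the data of [3], are not determined here.
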